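# Choiceless logic: the cost of breaking the 0-1 law

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 The logic and the threshold presented**

[Shelah proved a 0-1 law for choiceless polynomial time. We determine how much time the law can tolerate, up to a polylogarithmic factor. For the random graph $G(n,1/2)$ the answer is $(e\sqrt{2n}/\log_2 n)^{\log_2 n}$. Just below this the law holds; just above it every polynomial time property is decided almost surely. The theorem covers all fixed probabilities and all relational vocabularies that are not purely unary.]

**§2 The general transfer criterion**

[We give a condition on a finite model under which every program either runs as it does on the countable random model or performs a very expensive step.]

**§3 Random models below the threshold**

[We verify the condition and deduce the 0-1 law.]

**§4 Random models above the threshold**

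[We use extremal cliques to order the model. We also find exactly which bounds on the number of objects preserve the law.]

**§5 Closing comments**

[We discuss the clique number, varying probabilities and counting.]

## §1 The logic and the threshold presented

The choiceless programs of Blass, Gurevich and Shelah [BGS] compute with sets built over the input model. They may treat all members of a set in parallel, but they cannot pick one. Shelah [Sh, 3.2, 3.2A] proved that under polynomial bounds they obey a 0-1 law on random models. Blass and Gurevich [BG] gave a detailed proof, based on strong extension axioms. Shelah also remarked [Sh, 3.2B] that somewhat larger bounds, such as $n^{\log\log n}$, can be allowed.

The law fails for large enough bounds, since a program can then list all orders of the input. We locate the point of failure. Counting the objects that a program stores determines its running time only up to a power. We therefore count elementary operations, along the lines of the "honest computation time" of [BGS, §5.1]. The coarser measure is treated in 4.3.

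**1.1 Definition.** Let $\tau$ be a finite vocabulary of predicates of positive arity, and let $M$ be a $\tau$-model, possibly infinite.

1) The *objects* over $M$ are its elements, called atoms, and the sets of finite rank built from them. Atoms have no members. The truth values are $0=\emptyset$ and $1=\{\emptyset\}$.

2) A program has finitely many *dynamic* function symbols, including the nullary symbols Halt and Output. A *state* interprets them as functions on objects. Initially all are constantly $\emptyset$.

The *static* symbols are $\emptyset$, Atoms, Pair, TheUnique, $=$, $\in$, the Boolean connectives and the predicates of $\tau$. Atoms denotes the set of all atoms, and $\mathrm{Pair}(x,y)=\{x,y\}$. TheUnique sends $\{y\}$ to $y$ and all other objects to $\emptyset$. Connectives and predicates return $0$ on arguments of the wrong kind.

3) *Terms* are built from variables by these symbols and by comprehension:
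$$\{t: v_1\in t_1,\dots,v_l\in t_l: g\}.$$
Here $t_i$ may contain $v_1,\dots,v_{i-1}$, and the guard $g$ holds when its value is $1$. The *rules* are
$$\text{Skip},\qquad f(\bar t):=t,\qquad \text{if } g \text{ then } \Pi_1 \text{ else } \Pi_2,\qquad \text{forall } v\in t \text{ do } \Pi_1,$$
where $f$ is dynamic. Under an assignment, a rule yields a set of *updates* $(f,\bar x,y)$ in the evident way; "forall" takes the union over its range.

4) A *program* is a rule without free variables. A *step* performs all its updates simultaneously. If two updates *clash*, meaning that they have the same $f,\bar x$ but different $y$, nothing changes. The run stops when $\mathrm{Halt}=1$. Its *answer* is then yes if $\mathrm{Output}=1$, and no otherwise.

5) The *work* of an evaluation is $1$ plus the work of the evaluations it calls.

- A function application or an update calls its argument terms.
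- A conditional calls its guard and the selected branch.
- A "forall" calls its range, and calls its body once for each member of the range.
- A comprehension calls $t_i$ for each choice of $v_1,\dots,v_{i-1}$, calls $g$ for each choice of $v_1,\dots,v_l$, and calls $t$ whenever $g$ holds.

This defines the work of a step and, by summing, of a run.

6) The *active* objects of a state form the least transitive set containing the atoms, $0$, $1$, and the arguments and value of every dynamic $f(\bar x)\ne\emptyset$.

This is the language of [BGS]. The union $\bigcup x$ is written $\{z:y\in x,\ z\in y:1\}$, so it pays for the members it reads. Equality tests, membership tests and table look-ups cost one unit, however large the objects are. Parallel composition and first order formulas over a given set can be expressed directly.

**1.2 Fact.** For each program there is $d$ such that a step from a state with $m$ active objects has work at most $m^d$ and leaves at most $m^d$ active objects.

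*Proof.* Suppose a transitive set of $m$ objects contains the active objects and the values of the variables. By induction on the term or rule, its evaluation has work $m^{O(1)}$, and each call adds at most one object, its value, to the transitive set. $\square$

**1.3 Definition.** Let $r$ be the largest arity in $\tau$, and assume $r\ge2$. Some predicates may be declared symmetric and irreflexive, as for graphs. All models are to respect this declaration.

1) A *slot* is an atomic statement $P(\bar a)$. For symmetric $P$, the tuple has no repetitions and is taken up to permutation. The *base* of the slot is the set of entries of $\bar a$.

For an injective tuple $\bar c$ disjoint from $A$, its *type over $A$* records the values of the slots whose base is contained in $A\cup\bar c$ and meets $\bar c$, with $\bar c$ replaced by variables. Unless a tuple is mentioned, types are types of single elements.

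2) Fix $p_P\in(0,1)$ for each predicate $P$. In the random model $M_n$ on $n$ elements, the slots of $P$ are true with probability $p_P$, all slots being independent. "Almost surely" means with probability tending to $1$.

3) The *rare* value of a slot is its less likely value, or true in case of a tie. A *clique* is a set on which all slots have their rare values. Let $\rho_j$ be the probability that all slots with a given base of size $j$ have their rare values. Thus $\rho_r\le 1/2$. Put
$$\pi_i=\prod_{j=1}^r\rho_j^{\binom{i}{j-1}},\qquad \mu_i=n\pi_i,\qquad N_j=\frac{\mu_0\cdots\mu_{j-1}}{j!}.$$
So $\pi_i$ is the least probability of a type over $i$ elements, and $N_j$ bounds the expected number of cliques of size $j$.

4) For large $n$, let $q=q(n)$ be the largest integer with $\mu_{q-1}\ge100\,q\ln n$. Put
$$\Lambda=\Lambda(n)=\max_{1\le j\le q}N_j\,\mu_{j-1}.$$

**1.4 The Main Theorem.**

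1) There is a class $\mathcal C$ of finite models, containing $M_n$ almost surely, such that every program $\Pi$ satisfies one of the following.

- (a) On all large enough members of $\mathcal C$, the program stops after the same number of steps, with the same answer and with polynomial work.
- (b) On every $n$-element member of $\mathcal C$ on which it stops, the program performs a step of work at least $\Lambda(n)/25$.

2) There is a constant $C$, depending only on the vocabulary and the probabilities, with the following property. For every isomorphism-invariant polynomial time property $Q$, some program almost surely decides $Q$ on $M_n$ with total work at most $\Lambda(n)(\ln n)^C$.

3) With $\lambda=-\ln\rho_r$,
$$\ln\Lambda(n)\sim\Bigl(1-\frac1r\Bigr)\Bigl(\frac{(r-1)!}{\lambda}\Bigr)^{1/(r-1)}(\ln n)^{r/(r-1)}.$$
For $G(n,1/2)$, the value $\Lambda(n)$ is within a polylogarithmic factor of
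$$\left(\frac{e\sqrt{2n}}{\log_2n}\right)^{\log_2 n}.$$

Part (1) gives the 0-1 law whenever each step has work less than $\Lambda/25$, with no limit on the number of steps. If the bound is also superpolynomial, exactly one of the outcomes "yes", "no" and "no answer within the bound" occurs almost surely.

Part (2) shows that the law fails at $\Lambda(\ln n)^C$. For example, the property "the number of true slots is even" has limiting probability $1/2$.

## §2 The general transfer criterion

**2.0 Discussion.** We take from [Sh] the use of supports, and a dichotomy between small supports and many objects. The argument there needs partial automorphisms on unions of several supports. At our threshold this is not available: one support already uses essentially all the parameters for which extension axioms hold.

We instead run the program on the countable random model, whose use for 0-1 laws goes back to Fagin [Fa]. For computation over such infinite sets of atoms, see Bojańczyk and Toruńczyk [BT]. We then cut the infinite run down to the finite model. The main difficulty is that two different sets might become equal when cut down, and the union of their supports is too large for an extension axiom. Clause (B) below deals with this.

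**2.1 The Main Definition.** Let $\nu_0\ge\dots\ge\nu_{k-1}\ge k\ge1$. A finite model $M$ is *$(k,\bar\nu)$-rich* if the following hold.

(A) For $i<k$, every type over an $i$-element subset is realized by at least $\nu_i+k$ elements.

(B) Let $A,B\subseteq M$ each have fewer than $k$ elements. Let $\Phi$ and $\Psi$ be sets of types over $A$ and $B$ respectively. If some type over $A\cup B$ extends a member of $\Phi$ or a member of $\Psi$, but not both, then some such type is realized in $M$.

We put
$$L=\frac{\nu_0\cdots\nu_{k-1}}{k!}\,\nu_{k-1}.$$

Clause (A) is a strong extension axiom of the kind used in [Sh] and [BG].

For the rest of this section, fix such an $M$. Let $\mathbb U$ be the countable model realizing every type over every finite subset. It is homogeneous, and we may assume $M\subseteq\mathbb U$. Automorphisms of $\mathbb U$ act on the objects over $\mathbb U$. The words *invariant* and *equivariant* refer to this action. A set $A\subseteq\mathbb U$ *supports* $x$ if every automorphism fixing $A$ pointwise fixes $x$.

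The next fact is standard; see [BKL] for least supports in general.

**2.2 Fact.** An object with a finite support has a least finite support, $\operatorname{supp}(x)$.

*Proof.* Let $A,B$ be finite supports of $x$. Put $C=A\cap B$, and let $\bar a$ list $A\setminus C$. For $\bar a'$ of the same type as $\bar a$ over $C$, let $x(\bar a')$ be the image of $x$ under any automorphism fixing $C$ pointwise and sending $\bar a$ to $\bar a'$. This is well defined because $A$ supports $x$.

Call two disjoint such tuples $\bar a',\bar a''$ *free* if all slots on $C\cup\bar a'\cup\bar a''$ meeting both tuples are false. All free pairs are conjugate over $C$. There is $\bar a'$ free from $\bar a$ with the same type as $\bar a$ over $B$. Since $B$ supports $x$, we have $x(\bar a')=x(\bar a)$. Hence the two members of every free pair give the same object.

Any two tuples of the given type have a common free partner. So $x(\bar a')$ is constant, and $C$ supports $x$. $\square$

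The support of a tuple is the union of the supports of its entries. An equivariant function does not enlarge supports.

**2.3 Definition.**

1) By induction on rank, an object $x$ is *narrow* if it is an atom, or a finitely supported set each of whose members $y$ is narrow and satisfies $|\operatorname{supp}(x,y)|\le k$. A tuple is narrow if its entries are narrow and its support has at most $k$ elements.

2) An object or tuple *lies over $M$* if its support is contained in $M$.

3) For narrow $x$ lying over $M$, its *trace* $x^M$ is $x$ itself if $x$ is an atom. Otherwise
$$x^M=\{y^M:y\in x,\ y\text{ lies over }M\}.$$
Traces of tuples are taken entry by entry.

Applying (A) one element at a time, and then homogeneity, gives:

> (E) Suppose $D\subseteq S\subseteq\mathbb U$, $D\subseteq M$ and $|S|\le k$. Then an automorphism fixing $D$ pointwise maps $S$ into $M$. The image of $S\setminus D$ can be made to avoid any given set of at most $k$ elements.

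**2.4 Claim.** Let $A,B\subseteq M$ satisfy $|A|+m\le k$ and $|B|+m\le k$. Let $\varphi,\psi$ be Boolean functions on the injective $m$-tuples from $\mathbb U\setminus(A\cup B)$. Assume that $\varphi$ depends only on the type over $A$, and $\psi$ only on the type over $B$. If $\varphi\ne\psi$, then they differ on a tuple from $M$.

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Write the tuple as $(c,\bar d)$.

Regard the slots on $A\cup B\cup\{c\}\cup\bar d$ that meet $\bar d$ as Boolean variables, using fixed placeholders for $c$ and $\bar d$. For each $c$, every assignment to these variables is realized by some $\bar d$ in $\mathbb U$. Thus $\varphi(c,\cdot)$ and $\psi(c,\cdot)$ define Boolean functions $\varphi_c,\psi_c$ of one fixed list of variables. The function $\varphi_c$ depends only on the type of $c$ over $A$, and $\psi_c$ only on its type over $B$.

Choose $c_0$ with $\varphi_{c_0}\ne\psi_{c_0}$. Consider the two conditions on $c$:
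$$\varphi_c=\varphi_{c_0},\qquad \psi_c=\varphi_{c_0}.$$
Exactly one holds for $c_0$. By (B), exactly one holds for some $c\in M\setminus(A\cup B)$, and then $\varphi_c\ne\psi_c$. Apply the induction hypothesis with $A\cup\{c\}$ and $B\cup\{c\}$. $\square$

**2.5 Claim.**

1) The trace is one-to-one on the narrow objects lying over $M$.

2) Static functions send narrow tuples to narrow objects. On narrow tuples lying over $M$, they commute with the trace.

*Proof.* 1) We first show:

$(*)$ If $x\ne y$ are narrow sets lying over $M$, then some member of their symmetric difference lies over $M$.

Say $z\in x\setminus y$. Put
$$D=\operatorname{supp}(z)\cap\operatorname{supp}(x,y),\qquad A=\operatorname{supp}(x)\cup D,\qquad B=\operatorname{supp}(y)\cup D.$$
Let $\bar c$, of length $m$, list $\operatorname{supp}(z)\setminus D$. Since $x$ is narrow, $|A|+m\le k$.

For $\bar c'$ outside $A\cup B$ with the same type as $\bar c$ over $D$, let $z(\bar c')$ be the image of $z$ under an automorphism fixing $D$ pointwise and sending $\bar c$ to $\bar c'$. Its support is $D\cup\bar c'$. Let $\varphi(\bar c')$ say that $\bar c'$ has this type and $z(\bar c')\in x$. Define $\psi$ in the same way with $y$. By homogeneity, $\varphi$ depends only on the type over $A$, and $\psi$ only on the type over $B$. Also $\varphi(\bar c)=1$ and $\psi(\bar c)=0$.

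If $|B|+m\le k$, then 2.4 gives a tuple $\bar c'$ from $M$ on which $\varphi$ and $\psi$ differ. If $|B|+m>k$, then $\psi$ is identically $0$, because $y$ is narrow. In that case (E) gives $\bar c'$ in $M\setminus(A\cup\operatorname{supp}(y))$ with the type of $\bar c$ over $A$. In both cases $z(\bar c')$ proves $(*)$.

Now use induction on the larger of the two ranks. If $x^M=y^M$, then $x,y$ are equal atoms or are both sets. If they are different sets, take, say, $z\in x\setminus y$ lying over $M$. Then $z^M=w^M$ for some $w\in y$ lying over $M$. By induction $z=w$, a contradiction.

2) Narrowness of the values is immediate. The trace fixes the atoms of $M$ and the truth values, sends sets to sets, sends Atoms to Atoms, and commutes with Pair. Part (1) handles equality, membership and the connectives. The predicates are preserved because $M$ is a submodel.

For TheUnique, if $x=\{y\}$ lies over $M$, then so does $y$, and $x^M=\{y^M\}$. Conversely, if $x^M=\{y^M\}$ with $y\in x$ lying over $M$, then $x^M=\{y\}^M$. Hence $x=\{y\}$ by (1). $\square$

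**2.6 Claim (the dichotomy).** Let $Z$ be an invariant set of narrow tuples of a fixed length. Let $X$ be an equivariant function from $Z$ to narrow objects, and put
$$Z^+=\{(\zeta,y):\zeta\in Z,\ y\in X(\zeta)\}.$$
Then either all members of $Z^+$ are narrow, or at least $L$ members of $Z^+$ lie over $M$.

*Proof.* Suppose $(\zeta,y)\in Z^+$ is not narrow. Put $A=\operatorname{supp}(\zeta)$ and $a=|A|$. Let $\bar c=(c_0,\dots,c_{m-1})$ list $\operatorname{supp}(y)\setminus A$, and put $D=A\cap\operatorname{supp}(X(\zeta),y)$. Then $D$ supports $X(\zeta)$, and
$$a\le k,\qquad |D|+m\le k,\qquad u:=a+m-k\ge1.$$

We count the injections $h:A\cup\bar c\to M$ whose restrictions to $A$ and to $D\cup\bar c$ are both embeddings. By (A), there are at least $\nu_0\cdots\nu_{a-1}$ choices on $A$. The image of $c_j$ must then realize a given type over $|D|+j$ elements and avoid $h(A\setminus D)$. This leaves at least $\nu_{|D|+j}\ge\nu_{\min(a+j,k-1)}$ choices. So the number of injections is at least
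$$\nu_0\cdots\nu_{k-1}\cdot\nu_{k-1}^{\,u}.$$

Extend the two restrictions of $h$ to automorphisms $g$ and $g'$. They agree on $D$, so $X(g\zeta)=g'X(\zeta)$. Hence $(g\zeta,g'y)$ belongs to $Z^+$, and it lies over $M$. This pair determines the sets $h(A)$ and $h(\bar c)$, so it arises from at most $a!\,m!$ injections.

Since $a,m\le k$ and $a+m=k+u$, we have $a!\,m!\le k!\,u!$. Since $\nu_{k-1}\ge k\ge u$, we have $\nu_{k-1}^{\,u-1}\ge u!$. Thus there are at least $L$ pairs. $\square$

**2.7 Main Conclusion.** Suppose each of the first $s$ steps of $\Pi$ on $M$ has work less than $L$. Then within $s$ steps, $\Pi$ stops on $M$ if and only if it stops on $\mathbb U$. If so, it stops at the same step and with the same answer.

*Proof.* The run on $\mathbb U$ is well defined, since at each step the ranks of the values are bounded. Say that a state $\Sigma$ over $\mathbb U$ *matches* a state $\Sigma'$ over $M$ if every dynamic function of $\Sigma$ is equivariant, has narrow values, and satisfies
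$$f^{\Sigma'}(\bar x^M)=\bigl(f^\Sigma(\bar x)\bigr)^M$$
for all narrow $\bar x$ lying over $M$. The initial states match. By 2.5(1), it suffices to show that a step of work less than $L$ preserves matching.

Fix matching states. An assignment for an occurrence of a term or rule is the tuple of values of all variables bound above that occurrence. We prove the following by induction on the occurrence $e$.

$(*)$ Let $Z$ be an invariant set of narrow assignments for $e$. Suppose that evaluating $e$ in $\Sigma'$ at $\zeta^M$, for all $\zeta\in Z$ lying over $M$, has total work less than $L$. Then for every $\zeta\in Z$:

- (a) If $e$ is a term, its value at $\zeta$ in $\Sigma$ is narrow. If $\zeta$ lies over $M$, the trace of this value is the value at $\zeta^M$ in $\Sigma'$.
- (b) If $e$ is a rule, each update $(f,\bar x,y)$ at $\zeta$ has $(\zeta,\bar x,y)$ narrow. If $\zeta$ lies over $M$, the updates at $\zeta^M$ are exactly the traces of those updates at $\zeta$ which lie over $M$.

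Throughout, equivariance ensures that the value of a term at $\zeta$ is supported by $\operatorname{supp}(\zeta)$.

*Case 1: variables, function applications, Skip and updates.* These follow from the induction hypothesis, 2.5(2) and matching.

*Case 2: conditionals.* Apply the induction hypothesis to the guard. It splits $Z$ into two invariant sets, and by 2.5(1) the same branch is selected at $\zeta$ and at $\zeta^M$. Apply the induction hypothesis to each branch on its set.

*Case 3: forall.* By induction, the range has narrow values $X(\zeta)$ with the correct traces. In $\Sigma'$ the body is therefore called at the traces of the members of $Z^+$ lying over $M$. By 2.5(1), different members give different calls, so there are fewer than $L$ of them. By 2.6, all members of $Z^+$ are narrow. The induction hypothesis thus applies to the body on $Z^+$.

An update $w$ at $\zeta$ comes from the body at some $(\zeta,y)$, and $(\zeta,y,w)$ is narrow. If $\zeta$ and $w$ lie over $M$, use (E) to move $\operatorname{supp}(\zeta,y,w)$ into $M$ while fixing $\operatorname{supp}(\zeta,w)$. This shows that the trace of $w$ is produced at $\zeta^M$. The converse inclusion follows directly from the induction hypothesis.

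*Case 4: comprehension.* Apply the first paragraph of Case 3 to each of the $l$ ranges in turn. This gives an invariant set of narrow assignments $(\zeta,\bar y)$. Apply the induction hypothesis to $g$ on this set, and to $t$ on the part where $g$ holds.

Let $V$ be the value of the comprehension at $\zeta$. Each member $w=t(\zeta,\bar y)$ is narrow, and $\operatorname{supp}(V,w)\subseteq\operatorname{supp}(\zeta,\bar y)$. So $V$ is narrow. If $\zeta$ and $w$ lie over $M$, then (E) lets us choose $\bar y$ lying over $M$ as well. Hence $V^M$ is the value at $\zeta^M$. This proves $(*)$.

Apply $(*)$ to $\Pi$ and the empty assignment. Let $\Delta$ and $\Delta'$ be the update sets in $\Sigma$ and $\Sigma'$. Then $\Delta$ is invariant, and $\Delta'$ consists of the traces of its members lying over $M$.

By 2.5(1), a clash in $\Delta'$ gives a clash in $\Delta$. Conversely, suppose $\Delta$ has a clash at $(f,\bar x)$. By (E), we may assume that $\bar x$ lies over $M$. The set
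$$Y=\{y:(f,\bar x,y)\in\Delta\}$$
is narrow, lies over $M$, and has at least two members. By 2.5(1), $Y^M$ is neither empty nor a singleton. So $\Delta'$ has a clash.

If there is no clash, the value $y$ in an update $(f,\bar x,y)\in\Delta$ is determined by $(f,\bar x)$. It therefore lies over $M$ whenever $\bar x$ does. By 2.5(1), for narrow $\bar x$ lying over $M$, the location $(f,\bar x)$ is updated exactly when $(f,\bar x^M)$ is, and the new values correspond. So the new states match. $\square$

## §3 Random models below the threshold

Write $\kappa_j=\pi_0\cdots\pi_{j-1}$ for the probability that a given set of size $j$ is a clique. From now on $n$ is large.

**3.1 Fact.**

- (a) $q\sim((r-1)!\ln n/\lambda)^{1/(r-1)}$.
- (b) Uniformly for integers $j=\gamma q$ with $0\le\gamma\le3$,
$$\kappa_j=n^{-(\gamma^r/r+o(1))q},\qquad N_j=n^{(\gamma-\gamma^r/r+o(1))q}.$$
- (c) $\Lambda=n^{(1-1/r+o(1))q}$, and $N_j\le\Lambda$ for $j\le q$.
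- (d) $\mu_q=O(\ln^2n)$ and $\mu_{q-3}=n^{o(1)}$.

*Proof.* We have $-\ln\pi_i=\lambda i^{r-1}/(r-1)!+O((i+1)^{r-2})$, which gives (a). Summing over $i<j$ and using $\ln j!=o(q\ln n)$ gives (b).

The function $\gamma-\gamma^r/r$ has its unique maximum at $\gamma=1$, and $1\le\mu_{j-1}\le n$ for $1\le j\le q$. This gives (c).

Finally, $\mu_q<100(q+1)\ln n$ by the choice of $q$, and $\mu_{q-3}/\mu_q=\exp(O(q^{r-2}))=n^{o(1)}$. $\square$

*Proof of 1.4(3).* The first assertion follows from (a) and (c).

For $G(n,1/2)$, put $\ell=\log_2n$. Here $\mu_i=n2^{-i}$, so $q=\ell-d$ with $d=2\log_2\ell+O(1)$. The maximum defining $\Lambda$ is attained at $j=q$, and $\mu_{q-1}=\Theta(\ell^2)$. Stirling's formula gives
$$\log_2\Lambda=\frac{\ell^2}{2}-\ell\log_2\ell+\Bigl(\frac12+\log_2e\Bigr)\ell+\frac d2\,(2\log_2\ell-d)+O(\log\ell).$$
The term containing $d$ is also $O(\log\ell)$. $\square$

**3.2 Claim.** For $i<q$, put
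$$\varepsilon_i=\tfrac12\,2^{-(q-1-i)/2},\qquad \nu_i=(1-\varepsilon_i)\mu_i.$$
Then $M_n$ is $(q,\bar\nu)$-rich with probability at least $1-2n^{-q}$.

*Proof.* Write $\pi=\pi_{q-1}$ and $\mu=\mu_{q-1}$. The $\nu_i$ are nonincreasing, and $\nu_{q-1}=\mu/2\ge q$. There are at most $n^q$ sets of size less than $q$. Over each of them, every type has probability at least $\pi\ge1/n$, so there are at most $n$ types.

*Clause (A).* Since $q>r$, we have $\binom{q-1}{r-1}-\binom i{r-1}\ge q-1-i$. Hence $\mu_i\ge2^{q-1-i}\mu$. It follows that
$$\varepsilon_i^2\mu_i\ge\mu/4,\qquad \varepsilon_i\mu_i\ge\mu/2\ge4q.$$

The number of realizations of a type over $i$ elements stochastically dominates $\operatorname{Bin}(n-i,\pi_i)$. The mean of this binomial lies between $\mu_i-q$ and $\mu_i$, so it exceeds $\nu_i+q$ by at least $\varepsilon_i\mu_i/2$. By Chernoff's inequality, the probability of fewer than $\nu_i+q$ realizations is at most
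$$\exp(-\varepsilon_i^2\mu_i/8)\le e^{-\mu/32}\le n^{-3q}.$$
So (A) fails with probability at most $n^{q+1-3q}\le n^{-q}$.

*Clause (B).* Suppose (B) fails for $A,B,\Phi,\Psi$. Take a type over $A\cup B$ as in its hypothesis, and let $\sigma$ be the restriction of this type to $A\cap B$. Clause (B) still fails after we discard from $\Phi$ and $\Psi$ all types not extending $\sigma$. It therefore suffices to take a union bound over such data $A,B,\sigma,\Phi,\Psi$.

With complements taken among the extensions of $\sigma$, put
$$s=\min(|\Phi|,|\Phi^c|),\qquad s'=\min(|\Psi|,|\Psi^c|),\qquad u=\max(1,s,s').$$

$(*)$ A given $v\notin A\cup B$ satisfies exactly one of $\Phi,\Psi$ with probability at least $u\pi$.

[Why? Let $w$ be the probability of $\sigma$. Given $\sigma$, the types of $v$ over $A$ and over $B$ are independent, since their remaining slots are disjoint. Let $\alpha,\beta$ be the conditional probabilities of $\Phi,\Psi$. The probability in question is
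$$w\bigl(\alpha(1-\beta)+(1-\alpha)\beta\bigr)\ge w\min(\alpha,1-\alpha)\ge s\pi.$$
By symmetry it is also at least $s'\pi$. If $s=s'=0$, then $\alpha,\beta\in\{0,1\}$. They differ by the hypothesis of (B), so the probability is $w\ge\pi$.]

These events are independent for different $v$. So the probability that there is no witness is at most
$$\exp(-u\pi(n-2q))\le e^{-u\mu/2}\le n^{-50qu}.$$
For given $A,B,\sigma,u$ there are at most $4(n+1)^{2u}$ pairs $\Phi,\Psi$. Hence (B) fails with probability at most
$$n^{2q+1}\sum_{u\ge1}4(n+1)^{2u}n^{-50qu}\le n^{-q}.\qquad\square$$

*Proof of 1.4(1).* Let $\mathcal C$ consist of the sufficiently large models that are rich as in 3.2. Choose $k\le q$ attaining the maximum in the definition of $\Lambda$. These models are also $(k,(\nu_i)_{i<k})$-rich.

We have $\sum_i\varepsilon_i<1.71$, and $1-x\ge4^{-x}$ on $[0,1/2]$. Therefore
$$L\ge\tfrac12\,4^{-1.71}\Lambda\ge\Lambda/25.$$

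If $\Pi$ does not stop on $\mathbb U$, then 2.7 gives (b). Suppose it stops on $\mathbb U$ after $s$ steps. By 1.2, its first $s$ steps on a finite model have polynomial work. By 3.1(c), this is eventually less than $\Lambda/25$, so 2.7 gives (a). $\square$

## §4 Random models above the threshold

We can afford to list the cliques of size about $q$, but not to spend polynomial time on each of them. So we first select a much smaller family, and then order the model from each member of that family.

The second moment calculations below are of a standard kind; compare [BE] for cliques and [WG] for dominating sets. Ordering a random graph by adjacency to a small ordered set is the idea of [BES].

Call a clique *selected* if

- $r=2$ and it has the least size among inclusion-maximal cliques, or
- $r\ge3$ and it has the largest size among all cliques.

**4.1 Claim.** There are constants $\delta,C>0$ such that almost surely:

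- (a) the selected cliques have size between $q$ and $3q$;
- (b) there are at most $\Lambda n^{-\delta q}$ of them;
- (c) a fixed program computes the set of selected cliques with work at most $\Lambda(\ln n)^C$.

*Proof.* By 3.2, almost surely every clique of size less than $q$ extends. This gives the lower bound in (a).

For a fixed $k$-set $K$, the fraction of $k$-sets meeting $K$ in exactly $i$ elements is at most $(k^2/n)^i$. Two such sets are both cliques with probability $\kappa_k^2/\kappa_i$.

*Case 1: $r=2$.* Put $\rho=\rho_2$, so that $\pi_i=\rho_1\rho^i$. Let $k$ be least with $\mu_k\le(q\ln n)/100$. Then
$$q\le k\le q+15,\qquad \mu_k>\rho(q\ln n)/100.$$
In particular $\rho^k\ge1/n$. Hence $\kappa_i\ge(\rho_1n^{-1/2})^i$ for $i\le k$.

Let $X$ count the maximal cliques of size $k$. A given $k$-set is one with probability $\kappa_k(1-\pi_k)^{n-k}$. If two $k$-cliques meet in $i$ elements, each element outside their union extends neither with probability $1-2\pi_k+\pi_k\rho^{k-i}$, independently of the others. Since $k\pi_k$ and $n\pi_k^2$ tend to $0$, we obtain
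$$\frac{\mathbb E X^2}{(\mathbb EX)^2}\le(1+o(1))\sum_{i=0}^k\frac{(k^2/n)^i}{\kappa_i}\,e^{\mu_k\rho^{k-i}}\le(1+o(1))\sum_{i=0}^kn^{-i/3}e^{\mu_k\rho^{k-i}}.$$
For $i\le k/2$ the exponential factor is uniformly $1+o(1)$. Each remaining term is at most $n^{-k/6+q/100}$. So the ratio tends to $1$, and almost surely $X>0$. This proves (a).

For $q\le j\le k$, Fact 3.1 gives $N_j\le\Lambda(\ln n)^{O(1)}$. The expected number of maximal cliques with size in this range is thus at most
$$\sum_{j=q}^kN_je^{-(n-j)\pi_j}\le\Lambda(\ln n)^{O(1)}n^{-\rho q/200}.$$
Markov's inequality gives (b).

*Case 2: $r\ge3$.* Fix $\gamma\in(1,2)$ with $\gamma^{r-1}<r/2$, and put $k=\lceil\gamma q\rceil$. The sequence $\kappa_i^{1/i}$ is nonincreasing, so 3.1(b) gives $\kappa_i\ge n^{-i/2}$ for all $i\le k$. If $X$ counts the $k$-cliques, then
$$\frac{\mathbb EX^2}{(\mathbb EX)^2}\le\sum_{i=0}^k\Bigl(\frac{k^2}{\sqrt n}\Bigr)^i=1+o(1).$$
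So almost surely the selected cliques have size at least $k$.

Here $\mu_{q+1}\le2^{-q}\mu_q=o(1)$, so $N_{j+1}\le N_j/2$ for $j>q$. The expected number of cliques of size at least $k$ is therefore at most $2N_k$. By 3.1, this is at most $\Lambda n^{-2\delta q}$ for some $\delta>0$. Also $N_{3q}\to0$. This proves (a) and (b).

*The program, in both cases.* For a clique $K$, let $W(K)$ be the set of elements outside $K$ that extend it to a clique. In round $j$ the program holds all $j$-cliques and their sets $W(K)$. Setting this up for $j=0$ has work $O(n)$.

To pass to the next round, the program forms $K\cup\{v\}$ for every current $K$ and every $v\in W(K)$. It computes $W(K\cup\{v\})$ by testing the members of $W(K)$. Different ways of reaching the same clique give the same value, so there is no clash.

For $r=2$ it finishes when some current $W(K)$ is empty. For $r\ge3$ it finishes when all are empty. In both cases the selected cliques are the current cliques with empty $W(K)$.

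Round $j$ has work at most
$$(j+2)^{O(1)}\sum_{K\text{ a }j\text{-clique}}(1+|W(K)|)^2.$$
Given that $K$ is a $j$-clique, $|W(K)|$ is distributed as $\operatorname{Bin}(n-j,\pi_j)$. So the sum has expectation $O(N_j(1+\mu_j^2))$. For $j<q$,
$$N_j\mu_j^2=(j+1)N_{j+1}\mu_j\le q\Lambda.$$
For $j\ge q$ we have $\mu_j=O(\ln^2n)$. In Case 1, almost surely only the rounds $j\le q+15$ occur. In Case 2, $N_{q+1}\le\Lambda\mu_q$, and the later $N_j$ decrease geometrically. The expected work of the relevant rounds is therefore at most $\Lambda(\ln n)^{O(1)}$. Markov's inequality gives (c). $\square$

For a subset $S$ of a model, let $\operatorname{cl}(S)$ consist of $S$ and all elements outside $S$ whose type over $S$ has no other realization. This operation is monotone. Call $S$ *decisive* if $\operatorname{cl}(\operatorname{cl}(S))$ is the whole model.

A linear order of $S$ orders the types over $S$ lexicographically. It therefore orders $\operatorname{cl}(S)$: put $S$ first, and order the other elements by their types. This order is first order definable from the given one. Thus an order of a decisive set yields an order of the model, with polynomial work.

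**4.2 Claim.** There is $b=o(q)$ such that, almost surely, every set of at least $q-3$ elements becomes decisive after adding at most $b$ elements.

*Proof.* By 3.1, $\ln\mu_{q-3}=o(q^{r-1})$. Choose $b=o(q)$ with $\ln\mu_{q-3}=o(b^{r-1})$. By monotonicity it suffices to treat sets $A$ of size exactly $q-3$.

Let $W_A$ be the set of elements whose type over $A$ has only rare values. By Chernoff's inequality, the probability that some $W_A$ has more than $2\mu_{q-3}$ elements is at most $n^qe^{-\mu_{q-3}/3}=o(1)$.

Fix $A$ and expose the slots whose base has at most one element outside $A$. This determines $W_A$. Suppose $|W_A|\le2\mu_{q-3}$, and choose at least $n/(2b)$ disjoint $b$-sets $B$ outside $A\cup W_A$.

Fix an $r$-ary predicate $P$, and put $\theta=p_P^2+(1-p_P)^2<1$. For each $(r-1)$-subset of $B$, fix a listing $\bar b$. The slots $P(w,\bar b)$ with $w\in W_A$ have not been exposed. The probability that two different members of $W_A$ agree on all these slots is at most
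$$4\mu_{q-3}^2\,\theta^{\binom b{r-1}}\le\tfrac12.$$
These events are independent for different $B$, and $n^q2^{-n/(2b)}\to0$. So almost surely every $A$ has a set $B$ over which the members of $W_A$ have distinct types. Membership in $W_A$ is determined by the type over $A$, so
$$A\cup W_A\subseteq\operatorname{cl}(A\cup B).$$

Let $u\ne v$ lie outside $\operatorname{cl}(A\cup B)$, and let $\bar a$ list $r-2$ distinct elements of $A$. The set $A\cup\{u,v\}$ has $q-1$ elements. If the model is rich as in 3.2, there is thus $w\in W_A$ with $P(w,u,\bar a)$ true and $P(w,v,\bar a)$ false. Hence $u$ and $v$ have different types over $\operatorname{cl}(A\cup B)$, and $A\cup B$ is decisive. $\square$

*Proof of 1.4(2).* Compute the selected cliques by 4.1. Build all linear orders of each of them, appending one element at a time. While no current order has a decisive domain, extend all current orders by one further element in every possible way.

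By 4.1 and 4.2, this almost surely takes $O(q)$ rounds. The number of orders in any round is at most
$$\Lambda n^{-\delta q}(3q)!\,n^b=\Lambda n^{-\delta q+o(q)}.$$
Each order requires polynomial work. From those with decisive domains we obtain a nonempty set of linear orders of the model.

By the theorem of Immerman and Vardi [Im, Va], every polynomial time property of ordered finite models is defined by a least fixed point sentence. Evaluate such a sentence for $Q$ on all our orders in parallel, using the order as an extra argument of the dynamic functions. This takes polynomial work per order. All orders give the same answer, because $Q$ is isomorphism-invariant.

Since $q\to\infty$, the total work after the selection is at most $\Lambda n^{-\delta q+o(q)+O(1)}=o(\Lambda)$. In particular, the exponent $C$ does not depend on $Q$. $\square$

We return to the coarser measure. For a function $T\ge1$, say that a program *answers within size $T$* if it stops after at most $T(n)$ steps, with at most $T(n)$ objects active during the run. Say that the *0-1 law holds for $T$* if, for every program, at least one of the events "answers yes within size $T$" and "answers no within size $T$" has probability tending to $0$.

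**4.3 Conclusion.** The 0-1 law holds for $T$ if and only if
$$\ln T(n)=o\bigl((\ln n)^{r/(r-1)}\bigr).$$
For graphs, the condition is $T(n)=n^{o(\log n)}$.

*Proof.* If the condition holds, then for each fixed $d$ we eventually have $T(n)^d<\Lambda(n)/25$. Apply 1.2 and 1.4(1).

Otherwise there is $\epsilon>0$ with $T(n)\ge n^{\epsilon q}$ for infinitely many $n$. Fix an integer $d>4/\epsilon$. For $j=1,2,\dots$, let the program store all linearly ordered sets of at most $j$ atoms, until the union of some $d$ of them is decisive. By 4.2, this almost surely happens with $j\le\lceil2q/d\rceil$.

Each successful $d$-tuple defines an order of its union, by concatenation and deletion of repetitions. It therefore defines an order of the model. For all these $d$-tuples in parallel, evaluate a fixed point sentence saying that the number of true slots is even. Use Boolean-valued dynamic functions whose arguments are the $d$ stored orders and a fixed number of atoms. This evaluation activates no new objects.

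The run almost surely has $n^{O(1)}$ steps and at most $n^{2q/d+O(1)}$ active objects. Along the infinitely many $n$ above, each answer is thus given within size $T$ with probability tending to $1/2$. $\square$

The positive half also applies to the first order inductive schemes of [Sh], when exceeding the bound is read as giving no answer. Indeed, a stage of a scheme can be evaluated with work polynomial in the size of its current universe. This half makes the remark [Sh, 3.2B] quantitative, and it needs much less than the precision of 1.4.

## §5 Closing comments

**5.1 Observation.** The optimal work for almost surely computing the clique number of $G(n,1/2)$, as a von Neumann numeral in Output, is $n^{(1/2+o(1))\log_2n}$.

*Proof.* The clique number is almost surely at least $q$, whereas a bounded number of steps produces objects of bounded rank. So such a program falls under 1.4(1)(b). Conversely, by 3.1 there are almost surely at most $n^{(1/2+o(1))\log_2n}$ cliques. They can be listed by size, with polynomial work for each. $\square$

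**5.2 Comment.** Part (1) of 1.4 remains true when the probabilities depend on $n$, provided $\min(p_P,1-p_P)=n^{-o(1)}$ for every $P$. In that case $q\to\infty$, and $N_j=n^{j-o(1)}$ for each fixed $j$, so $\Lambda$ is superpolynomial. The proofs of 3.2 and 1.4(1) need nothing more. We have proved part (2) only for fixed probabilities, which is the setting of [Sh, 3.2A].

**5.3 Comment.** The absence of counting is essential. With counting, a random graph can almost surely be ordered in polynomial time [BES, HKL]. Whether choiceless polynomial time with counting captures polynomial time on all models is a different question (compare [Sh, 3.6]). A negative answer is given in the preprint [OA], which is not used here.
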